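\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sys}{\operatorname{sys}}

\begin{document}

\title[Almost maximal volume entropy without a Margulis lemma]
{Rigidity of almost maximal volume entropy without a Margulis lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Xu proved that a space of bounded diameter and almost maximal volume
entropy is close to a hyperbolic manifold, both among $\RCD(-(n-1),n)$-spaces
and among manifolds with an $L^p$-integral Ricci curvature bound. We give a
short proof of the two theorems which uses no form of the Margulis lemma. A
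covering inequality carries the entropy bound to the limit of the universal
covers and identifies this limit with $\HH^n$. Collapsing is then excluded by
counting the conjugates of a cyclic subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Under a positive lower bound on Ricci curvature, the round sphere is singled
out by having the largest volume. Under a negative lower bound, hyperbolic
manifolds are singled out in the same way by the volume entropy. For a compact
metric measure space $(X,d,\nu)$ with universal cover
$(\tilde X,\tilde d,\tilde\nu)$, this is the number
$$h(X)=\lim_{R\to\infty}\frac{\ln\tilde\nu(B_R(\tilde x))}{R}.$$
A closed $n$-manifold with $\operatorname{Ric}\ge-(n-1)$ has $h\le n-1$.
Ledrappier--Wang \cite{LW} (see also Liu \cite{Liu}) showed that only
hyperbolic manifolds attain this bound, and Chen--Rong--Xu \cite{CRX} showed
that the rigidity is stable when the diameter is bounded.

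For $\RCD(-(n-1),n)$-spaces, the equality case was settled in \cite{CDNPSW}.
Stability was obtained there under a lower bound on the systole, and by Chen
\cite{Ch1} under a lower bound on the volume. Chen--Xu \cite{CX} removed these
assumptions, and theirs is the first theorem that we reprove. As usual,
$\Psi(\epsilon|n,D)$ stands for a quantity that tends to $0$ with $\epsilon$
when $n$ and $D$ are fixed. Measures on compact spaces are normalized to have
total mass one.

\begin{Thm}[\cite{CX}]\label{main-rcd}
For $n>1$ and $D>0$ there are $\epsilon(n,D),C(n,D)>0$ with the following
property. Let $(X,d,\nu)$ be an $\RCD(-(n-1),n)$-space with $\diam(X)\le D$.
If
$$h(X)\ge n-1-\epsilon,\qquad 0<\epsilon<\epsilon(n,D),$$
then $n$ is an integer, $\nu$ is a constant multiple of $\mathcal H^n$, and
$X$ is homeomorphic and $\Psi(\epsilon|n,D)$-measured Gromov--Hausdorff close
to a closed hyperbolic $n$-manifold.

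Conversely, if $d_{GH}(X,M)<\epsilon$ for a closed hyperbolic $n$-manifold
$M$, then $|h(X)-(n-1)|\le C(n,D)\epsilon$.
\end{Thm}

The second theorem concerns closed Riemannian $n$-manifolds $X$. Write
$\underline{\operatorname{Ric}}$ for the least eigenvalue of the Ricci tensor,
and put
$$\bar k(-1,p)=\left(\frac1{\vol(X)}\int_X
\max\{-\underline{\operatorname{Ric}}-(n-1),0\}^p\right)^{1/p}.$$

\begin{Thm}[\cite{CX}]\label{main-int}
For $n\ge2$, $D>0$ and $p>\frac n2$ there are positive constants
$\delta(n,D,p)$, $\epsilon(n,D,p)$ and $C(n,D)$ with the following property.
Let $X$ be a closed $n$-manifold with $\diam(X)\le D$ and
$\bar k(-1,p)\le\delta\le\delta(n,D,p)$. If
$$h(X)\ge n-1-\epsilon,\qquad 0<\epsilon<\epsilon(n,D,p),$$
then there is a diffeomorphism from $X$ to a closed hyperbolic $n$-manifold
which is a $\Psi(\delta,\epsilon|n,D,p)$-isometry.

Conversely, if $d_{GH}(X,M)<\epsilon$ for a closed hyperbolic $n$-manifold
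$M$, then $|h(X)-(n-1)|\le C(n,D)\epsilon$.
\end{Thm}

With a lower volume bound, the first half of Theorem \ref{main-int} is due to
Chen \cite{Ch2}.

Let us describe the existing proof. One takes a sequence with $h(X_i)\to n-1$
and an equivariant limit of the universal covers with their deck groups,
$$(\tilde X_i,\tilde x_i,\Gamma_i)\xrightarrow{GH}(Y,y,G).$$
The almost warped product theorems of \cite{CRX,Ch1,Ch2} give $Y=\HH^k$ for
some $k\le n$. It remains to see that $k=n$ and that $X_i$ does not collapse.
For this, \cite{CX} uses the structure theorem of Fukaya--Yamaguchi \cite{FY}
to find normal subgroups of $\Gamma_i$ converging to the identity component of
$G$. These are virtually nilpotent by the Margulis lemma of
Breuillard--Green--Tao \cite{BGT}, and a study of nilpotent limit groups on
$\HH^k$ shows that they are finite. A continuity theorem for the entropy then
gives $k=n$ and reduces the problem to the non-collapsed case of
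\cite{Ch1,Ch2}. The original argument of \cite{CRX} uses instead the Margulis
lemma of Kapovitch--Wilking \cite{KW}, which has since been extended to
$\RCD$-spaces in \cite{DSZZ}.

The proof in this note has three steps, and treats both theorems at once.

(1) An elementary covering inequality (Lemma \ref{growth}) bounds the entropy
by the measure of a ball of any \emph{fixed} radius. Hence $Y$ has maximal
volume growth, and an exact rigidity argument gives $Y=\HH^n$ (Theorem
\ref{rigid}). The dimension is thus found before anything is known about the
structure of $G$.

(2) Since $\tilde X_i$ is simply connected and looks like $\HH^n$ on large
balls, $\Gamma_i$ is a torsion-free hyperbolic group (Lemma \ref{torsion}).
So its centralizers are cyclic and malnormal.

(3) Distinct conjugates of a malnormal subgroup meet only in the identity. If
the systole tends to $0$, there is not enough room in $\Gamma_i$ for the
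conjugates of the centralizer of a shortest element, unless $G$ is virtually
abelian (Theorem \ref{count}). No such group is cocompact on $\HH^n$.

We need no Margulis lemma, no structure theorem for $\Gamma_i$, and none of
the entropy theorems of \cite{CRX,Ch1,Ch2,CX}. From Ricci curvature theory we
quote general comparison, compactness and stability theorems, and the warped
splitting theorem of \cite{CDNPSW}. From group theory we quote Gromov's
local-to-global principle and a few textbook facts. The quoted theorems are
stated in \S2.

Several ideas have earlier sources. Lemma \ref{growth} is a form of the
submultiplicativity used by Manning \cite{Ma}. In Theorem \ref{rigid}, the
search for a Busemann function of constant Laplacian follows
\cite{Liu,CDNPSW}, and the blow-up of the cross-section follows \cite{CRX}.
The use of the Reifenberg property against finite groups is in the spirit of
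\cite[Theorem 2.1]{CRX}. The count in step (3) is modeled on Frobenius' count
of the conjugates of a complement in a finite group; centralizers and
conjugacy classes are similarly played against each other by Helfgott
\cite{He}. After step (2), one could also bound the systole by the work of
Besson--Courtois--Gallot--Sambusetti \cite{BCGS}, but that again relies on
\cite{BGT}.

\section{Preliminaries}

All spaces are proper and geodesic, and all measures have full support. An
$\eta$-isometry is a map with $\eta$-dense image that changes distances by at
most $\eta$. For a compact space $X=\tilde X/\Gamma$ with $\Gamma\ne\{e\}$,
the systole is
$$\sys(X)=\min\{\tilde d(\gamma z,z)\,|\,z\in\tilde X,\
\gamma\in\Gamma\setminus\{e\}\}>0.$$
By cocompactness, $h(X)$ is also the exponential growth rate of a
$\Gamma$-orbit.

\subsection{$\RCD(K,n)$-spaces}

An $\RCD(K,n)$-space has a universal cover, which is again $\RCD(K,n)$
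\cite{MW} and is simply connected \cite{Wa}. At almost every point, some
measured tangent cone is a Euclidean space with a multiple of Lebesgue measure
\cite{GMR}. For a Lipschitz function $u$, $|\nabla u|$ agrees almost
everywhere with the pointwise Lipschitz constant \cite{Che}.

Let $(Y,d,m)$ be $\RCD(-(n-1),n)$ and let $r=d(y,\cdot)$. The Bishop--Gromov
inequality gives $m(B_t(y))\le Ce^{(n-1)t}$. The Laplacian comparison
\cite{Gi,CM} says that there is a Radon measure $\sigma\ge0$ on
$Y\setminus\{y\}$ such that
\begin{equation}\label{lap}
\int\varphi\,d\sigma=\int\big(\langle\nabla\varphi,\nabla r\rangle
+(n-1)\varphi\coth r\big)\,dm
\end{equation}
for all Lipschitz $\varphi$ with compact support in $Y\setminus\{y\}$. We also
use the following analogue of the splitting theorem.

\begin{Thm}[{\cite[Theorem 1.2]{CDNPSW}}]\label{split}
Let $(Y,d,m)$ be $\RCD(-(n-1),n)$, $1<n<\infty$. If some
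$u\in D_{loc}(\Delta)$ satisfies $|\nabla u|=1$ a.e.\ and $\Delta u=n-1$, then
$Y$ is isomorphic to a warped product $\RR\times_{e^t}W$ with measure
$e^{(n-1)t}dt\otimes m_W$, where $(W,d_W,m_W)$ is $\RCD(0,n)$.
\end{Thm}

The length of a curve in $\RR\times_{e^t}W$ depends on its $W$-component only
through the speed of that component. So distances are given by the formula of
the hyperbolic plane:
\begin{equation}\label{dist}
\cosh d\big((s,w),(t,w')\big)=\cosh(s-t)+\tfrac12e^{s+t}d_W(w,w')^2.
\end{equation}

\subsection{Convergence under synthetic and integral Ricci curvature bounds}

Fix $n$, $D$ and $p>\frac n2$. We call a sequence $(X_i,d_i,\nu_i)$ with
$\diam(X_i)\le D$ \emph{admissible} if it consists either of
$\RCD(-(n-1),n)$-spaces, or of closed $n$-manifolds with $\bar k(-1,p)\to0$.
On $(\tilde X_i,\tilde x_i)$ we normalize the lifted measure by
$\tilde\nu_i(B_1(\tilde x_i))=1$.

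\begin{Thm}[Precompactness]\label{compact}
For an admissible sequence and any base points, a subsequence of
$(\tilde X_i,\tilde x_i,\tilde\nu_i)$ converges in the pointed measured
Gromov--Hausdorff sense to an $\RCD(-(n-1),n)$-space.
\end{Thm}

For $\RCD$-spaces see \cite{GMS}. For manifolds, the integral bound passes to
the covers by Aubry \cite[Lemma 1.1, Corollary 3.1]{Au}. Ketterer \cite{Ke}
proves that the limit is $\mathsf{CD}(-(n-1),n)$ and derives the Riemannian
condition from the splitting theorem, which holds for collapsed limits by
\cite{Ch3}. This combination is recorded in \cite[\S3.2]{Ch2}.

\begin{Thm}[Reifenberg property]\label{reif}
If the limit in Theorem \ref{compact} is $\HH^n$, then
$(r_i^{-1}\tilde X_i,z_i)\to(\RR^n,0)$ for all $z_i\in\tilde X_i$ and all
$r_i\to0$.
\end{Thm}

This is the usual consequence of volume convergence, relative volume
comparison, and the almost rigidity of balls of almost Euclidean volume. For
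manifolds these are proved in \cite{PW1,PW2}. For $\RCD$-spaces see
\cite{DPG}, which applies because for large $i$ the essential dimension of
$X_i$ is $n$ \cite{Ki}, and so $\nu_i$ is a multiple of $\mathcal H^n$
\cite{Ho}.

\begin{Thm}[Stability]\label{stab}
Let $M$ be a closed Riemannian $n$-manifold.

{\rm(i) (\cite{KM})} If $\RCD(-(n-1),n)$-spaces $(X_i,d_i,\nu_i)$ converge to
$M$ in the measured Gromov--Hausdorff sense, then for large $i$, $X_i$ is
homeomorphic to $M$ and $\nu_i$ is a constant multiple of $\mathcal H^n$.

{\rm(ii) (\cite{PW2}, with the maps of \cite[Appendix 1]{CC})} There is
$\delta(M,p)>0$ such that if closed $n$-manifolds $X_i$ with
$\bar k(-1,p)\le\delta(M,p)$ converge to $M$, then for large $i$ there are
diffeomorphisms $X_i\to M$ which are $\eta_i$-isometries, $\eta_i\to0$.
\end{Thm}

For the converse statements only, we recall that
\begin{equation}\label{upper}
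h(X)\le n-1,\qquad\text{respectively}\qquad
h(X)\le n-1+c(n,p,D)\,\bar k(-1,p)^{1/2},
\end{equation}
for $\RCD(-(n-1),n)$-spaces (by Bishop--Gromov), respectively for manifolds
with diameter at most $D$ and $\bar k(-1,p)$ small in terms of $n,p,D$
\cite{CW}.

\subsection{Gromov hyperbolic spaces}

Hyperbolicity is meant in the sense of the four-point inequality.

\begin{Thm}[{Gromov \cite{Gr}; see \cite[Theorem A.1]{Cou}}]\label{CH}
Let $R>10^7\Delta$. A simply connected length space in which every ball of
radius $R$ is $\Delta$-hyperbolic is $300\Delta$-hyperbolic.
\end{Thm}

A subgroup $Z\subset\Gamma$ is \emph{malnormal} if
$Z\cap gZg^{-1}=\{e\}$ for all $g\in\Gamma\setminus Z$.

\begin{Lem}\label{hyp}
{\rm(i)} A finite group of isometries of a geodesic $\Delta$-hyperbolic space
has an orbit of diameter at most $C(\Delta)$.

{\rm(ii)} In a torsion-free hyperbolic group, the centralizer $Z(\gamma)$ of
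any $\gamma\ne e$ is infinite cyclic and malnormal.
\end{Lem}

\begin{proof}
Part (i) follows from \cite[III.$\Gamma$.3.3]{BH}: take the orbit of a
quasi-center of any orbit. By \cite[III.$\Gamma$.3.10]{BH}, $Z=Z(\gamma)$ is
virtually cyclic, hence cyclic because it is torsion-free. If $e\ne z\in Z$,
then $Z(z)$ is abelian and contains $Z$, so $Z(z)=Z$. If also
$gzg^{-1}\in Z$ with $g\ne e$, then $gZg^{-1}=Z(gzg^{-1})=Z$. Thus $g^2$
centralizes $Z\cong\mathbb Z$, so $e\ne g^2\in Z$ and $g\in Z(g^2)=Z$.
\end{proof}

\subsection{Equivariant Gromov--Hausdorff convergence}

We need only the basic properties of this notion \cite[\S3]{FY}. Let
$(Y_i,y_i)\to(Y,y)$, let $\Gamma_i$ be closed groups of isometries of $Y_i$,
and write $\Gamma_i(R)=\{\gamma\in\Gamma_i\,|\,d(\gamma y_i,y_i)\le R\}$. Along
a subsequence, $(Y_i,y_i,\Gamma_i)\to(Y,y,G)$ for a closed group $G$ of
isometries, and $Y_i/\Gamma_i\to Y/G$. A limit of $\Gamma_i$-invariant
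measures is $G$-invariant.

The convergence comes with maps $\phi_i:\Gamma_i(R_i)\to G$, $R_i\to\infty$,
and we write $\gamma_i\to g$ if $\phi_i(\gamma_i)\to g$. The following hold,
also along subsequences.
\begin{itemize}
\item The maps $\phi_i$ change the displacement of the base point by $o(1)$.
In particular, for fixed $R$, any sequence $\gamma_i\in\Gamma_i(R)$
subconverges.
\item Every $g\in G$ is a limit, and limits are compatible with products,
inverses and the actions.
\end{itemize}
Given subgroups $Z_i\subset\Gamma_i$, we may pass to a further subsequence so
that $Z_i$ converges to a closed subgroup $H\subset G$. This means that every
element of $H$ is a limit of elements $z_i\in Z_i$, and that $H$ contains all
subsequential limits of such elements.

\section{Proofs of the main results}

\subsection{The limit of the universal covers}

\begin{Lem}\label{growth}
Let $\diam(X)\le D$ and $V(t)=\tilde\nu(B_t(\tilde x))$. Then for every $R>0$,
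$$V(R+5D)\ge e^{h(X)R}\,V(D).$$
\end{Lem}

\begin{proof}
Let $S$ be a maximal $2D$-separated subset of
$\Gamma\tilde x\cap B_{R+4D}(\tilde x)$. The balls $B_D(s)$, $s\in S$, are
disjoint, so $|S|\le V(R+5D)/V(D)$. Every point is within distance $D$ of the
orbit, so the balls $B_{3D}(s)$ cover $B_{R+3D}(\tilde x)$. As $\tilde X$ is
geodesic, the balls $B_t(s)$ cover $B_{R+t}(\tilde x)$ for every $t\ge3D$.
Hence $V(R+t)\le|S|\,V(t)$, and iteration gives $h(X)R\le\ln|S|$.
\end{proof}

This inequality passes to limits, collapsed or not. It leads us to the
following rigidity statement, in which the group need not be discrete.

\begin{Thm}\label{rigid}
Let $(Y,d,m)$ be $\RCD(-(n-1),n)$, $n>1$, and let $G$ be a group of
measure-preserving isometries with $G\cdot\bar B_D(y)=Y$. Suppose that
$m(B_t(y))\ge ce^{(n-1)t}$ for some $c>0$ and all large $t$. Then $n$ is an
integer, $Y=\HH^n$, and $m$ is a constant multiple of $\mathcal H^n$.
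\end{Thm}

\begin{proof}
We first find large balls on which the measure $\sigma$ of \eqref{lap} is
small. Put $r=d(y,\cdot)$ and $\omega=e^{-(n-1)r}$. By assumption,
\begin{equation}\label{diverge}
\int\omega\,dm=(n-1)\int_0^\infty e^{-(n-1)t}m(B_t(y))\,dt=\infty.
\end{equation}
Let $\chi$ equal $1$ on $[2,R]$, vanish outside $[1,R+1]$, and be linear in
between. Taking $\varphi=\chi(r)\omega$ in \eqref{lap} gives
$$\int\chi(r)\omega\,d\sigma
=\int\big(\chi'(r)+(n-1)(\coth r-1)\chi(r)\big)\,\omega\,dm.$$
By Bishop--Gromov, the annuli $\{t\le r\le t+1\}$ have uniformly bounded
measure for $\omega\,dm$. Since $\coth r-1$ decays exponentially, the right
side is bounded independently of $R$. So
$\int_{\{r\ge2\}}\omega\,d\sigma<\infty$, and for each $j\ge1$ Fubini's
theorem gives
$$\int_{\{r\ge2j+2\}}\sigma(B_j(z))\,\omega(z)\,dm(z)
\le e^{(n-1)j}\,m(B_{j+D}(y))\int_{\{r\ge2\}}\omega\,d\sigma<\infty.$$
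Comparing with \eqref{diverge}, we find $z_j$ with $r(z_j)\ge2j+2$ and
$\sigma(B_j(z_j))\le1/j$.

Next we split $Y$. Choose $g_j\in G$ with $d(g_jy,z_j)\le D$. The
$1$-Lipschitz functions $r\circ g_j-r(g_jy)$ subconverge to a function $u$,
locally uniformly and therefore weakly in $W^{1,2}_{loc}$. Let $\varphi$ be
Lipschitz with compact support. For large $j$, $\varphi\circ g_j^{-1}$ is
supported in $B_j(z_j)$, where $r\ge j$. Inserting it in \eqref{lap} and
letting $j\to\infty$, we get
$$\int\big(\langle\nabla\varphi,\nabla u\rangle+(n-1)\varphi\big)\,dm=0,$$
that is, $\Delta u=n-1$. For each $x$, the geodesics from $x$ to $g_j^{-1}y$
subconverge to a ray along which $u$ decreases at unit rate. So
$|\nabla u|=1$ a.e., and Theorem \ref{split} gives $Y=\RR\times_{e^t}W$.

Finally, choose $w\in W$ and $t_j\to\infty$ such that the spaces
$(e^{t_j}W,w)$, with normalized measures, converge to $\RR^{k-1}$ with a
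multiple of Lebesgue measure ($k=1$ if $W$ is a point). Translation in $t$
identifies $(Y,(t_j,w))$ with $(\RR\times_{e^t}(e^{t_j}W),(0,w))$, up to a
constant factor in the measure. By \eqref{dist}, after normalization these
pointed spaces converge to $\RR\times_{e^t}\RR^{k-1}=\HH^k$ with a multiple of
the measure
$$e^{(n-1)t}\,dt\,dx=e^{(n-k)t}\,d\mathcal H^k.$$
They also subconverge to $Y$ with a multiple of $m$, because $G$ moves the
base points into $\bar B_D(y)$. Hence $Y=\HH^k$ and
$m=c'e^{(n-k)t}\mathcal H^k$. All unit balls have measure at most
$m(B_{D+1}(y))$, while $t$ ranges over $\RR$. This forces $k=n$.
\end{proof}

\subsection{The groups of deck transformations}

\begin{Lem}\label{torsion}
Let $X_i=\tilde X_i/\Gamma_i$ be an admissible sequence with
$(\tilde X_i,\tilde x_i)\to\HH^n$. Then for large $i$, $\Gamma_i$ is a
torsion-free hyperbolic group.
\end{Lem}

\begin{proof}
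Since $\diam(X_i)\le D$, we have $(\tilde X_i,z_i)\to\HH^n$ for every choice
of $z_i$. Fix $\Delta$ larger than the hyperbolicity constant of $\HH^n$. For
large $i$, all balls of radius $10^8\Delta$ in $\tilde X_i$ are then
$\Delta$-hyperbolic. By Theorem \ref{CH}, $\tilde X_i$ is
$300\Delta$-hyperbolic, so $\Gamma_i$ is a hyperbolic group.

Suppose that, along a subsequence, $\Gamma_i$ has a finite subgroup
$F_i\ne\{e\}$. Put $r_i=\inf_z\diam(F_iz)$. By Lemma \ref{hyp}(i),
$0<\sys(X_i)\le r_i\le C$. Choose $z_i$ with $\diam(F_iz_i)\le2r_i$, and pass
to a limit
$$(r_i^{-1}\tilde X_i,z_i,F_i)\xrightarrow{GH}(N,z,F).$$
Here $N$ is a rescaled $\HH^n$ or, by Theorem \ref{reif}, $\RR^n$. The orbit
$Fz$ is bounded, so $F$ fixes its circumcenter $q$. Let $q_i\to q$. Every
sequence $f_i\in F_i$ subconverges to an element of $F$, and therefore
$\diam(F_iq_i)/r_i\to0$. This contradicts the definition of $r_i$.
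\end{proof}

The next theorem takes the place of the Margulis lemma. It involves no
curvature assumption.

\begin{Thm}\label{count}
Let $(Y_i,y_i,\Gamma_i)\to(Y,y,G)$, where the sets $\Gamma_i(R)$ are finite
and $G$ is a Lie group. Let $Z_i\subset\Gamma_i$ be malnormal subgroups
converging to $H\subset G$. If $|Z_i(1)|\to\infty$, then $H$ has finite index
in $G$.
\end{Thm}

\begin{proof}
Consider the normalized counting measures on $G$,
$$\mu_i(A)=\frac{|\phi_i^{-1}(A)|}{|\Gamma_i(1)|},\qquad
\lambda_i(A)=\frac{|Z_i\cap\phi_i^{-1}(A)|}{|Z_i(1)|}.$$
We first check that they subconverge vaguely to bi-invariant Haar measures
$\mu$ of $G$ and $\lambda$ of $H$ (compare \cite[VIII, \S5]{Bo}). We treat
$\lambda_i$; the same argument applies to $\mu_i$. A maximal $1$-separated
subset of $Z_i(R)y_i$ has at most $C(R)$ points, so
$|Z_i(R)|\le C(R)|Z_i(1)|$. Thus $\lambda_i$ subconverges to a Radon measure
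$\lambda$. It is supported in $H$ and gives mass at least $1$ to the compact
set $G(2)$. Let $f\in C_c(G)$, and let $a_i\to a$, $b_i\to b$ with
$a_i,b_i\in Z_i$. The functions
$$z\mapsto f(\phi_i(a_izb_i))-f(a\phi_i(z)b),$$
with undefined terms read as $0$, vanish outside $Z_i(R)$ for a fixed $R$.
They tend to $0$ uniformly, since every sequence in $Z_i(R)$ subconverges. As
$z\mapsto a_izb_i$ permutes $Z_i$, summing over $Z_i$ and dividing by
$|Z_i(1)|$ gives $\int f(h)\,d\lambda(h)=\int f(ahb)\,d\lambda(h)$ in the
limit.

We now claim that for all relatively compact open sets $A,B\subset G$,
\begin{equation}\label{frob}
\int_B\lambda(g^{-1}Ag)\,d\mu(g)\le
\mu\big(\overline A\big)\,\lambda\big(\overline{B^{-1}B}\big).
\end{equation}
The left side is the $\mu\times\lambda$-measure of the relatively compact open
set $E=\{(g,h)\in B\times G\,|\,ghg^{-1}\in A\}$. Let $A'$ and $B'$ be compact
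neighborhoods of $\overline A$ and $\overline{B^{-1}B}$. Consider the pairs
$(\gamma,z)\in\Gamma_i\times Z_i$ with $z\ne e$ and
$(\phi_i(\gamma),\phi_i(z))\in E$. For large $i$, the map
$(\gamma,z)\mapsto\gamma z\gamma^{-1}$ sends them into $\phi_i^{-1}(A')$. If
$(\gamma,z)$ and $(\gamma',z')$ have the same image, then
$\gamma^{-1}\gamma'\in Z_i$ by malnormality. Moreover
$\phi_i(\gamma^{-1}\gamma')\in B'$ for large $i$, and $\gamma'$ determines
$z'$. So each fiber has at most $|Z_i\cap\phi_i^{-1}(B')|$ elements. Adding
the pairs with $z=e$, we obtain
$$(\mu_i\times\lambda_i)(E)\le\mu_i(A')\,\lambda_i(B')
+\frac{\mu_i(B)}{|Z_i(1)|}.$$
The last term tends to $0$. Letting $i\to\infty$ and then shrinking $A'$ and
$B'$ proves \eqref{frob}.

Apply \eqref{frob} with a fixed nonempty $B$, and with $A=A_r$ a small
coordinate ball of radius $r$ about $e$. There is $c>0$ such that
$g^{-1}A_rg\supset A_{cr}$ for all $g\in B$ and all small $r$. Hence
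$r^{\dim H}\le Cr^{\dim G}$ as $r\to0$. So $\dim H=\dim G$, the subgroup $H$
is open, and $\lambda$ is a constant multiple of $\mu|_H$.

All conjugates of $A_r$ lie in the identity component, hence in $H$, and they
all have $\mu$-measure $\mu(A_r)=\mu(\overline{A_r})$. So \eqref{frob} becomes
$$\mu(B)\le\mu\big(H\cap\overline{B^{-1}B}\big).$$
Fix a nonempty relatively compact open set $U\subset H$. If
$g_1H,\dots,g_lH$ are distinct cosets, then the choice
$B=g_1U\cup\dots\cup g_lU$ gives
$l\,\mu(U)\le\mu\big(\overline{U^{-1}U}\big)$. This bounds $l$.
\end{proof}

\subsection{Proof of Theorems \ref{main-rcd} and \ref{main-int}}

\begin{Thm}\label{seq}
Let $X_i$ be an admissible sequence with $\liminf h(X_i)\ge n-1$. Then $n$ is
an integer, $\liminf\sys(X_i)>0$, and a subsequence converges in the measured
Gromov--Hausdorff sense to a closed hyperbolic $n$-manifold.
\end{Thm}

\begin{proof}
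Let $\gamma_i\in\Gamma_i\setminus\{e\}$ and $\tilde x_i\in\tilde X_i$ realize
the systole $\ell_i$ of $X_i$. Pass to a subsequence along which $\ell_i$
tends to its lower limit $\ell$ and
$(\tilde X_i,\tilde x_i,\tilde\nu_i,\Gamma_i)\to(Y,y,m,G)$, as in Theorem
\ref{compact}. Lemma \ref{growth} gives
$$m(\bar B_{R+5D}(y))\ge e^{(n-1)R}\,m(B_D(y))\qquad\text{for all }R>0.$$
By Theorem \ref{rigid}, $n\ge2$ is an integer and
$(Y,m)=(\HH^n,c\mathcal H^n)$.

Suppose that $\ell=0$. By Lemmas \ref{torsion} and \ref{hyp}(ii), for large
$i$ the centralizer $Z_i$ of $\gamma_i$ is infinite cyclic and malnormal. The
powers $\gamma_i^j$ with $0\le j\le1/\ell_i$ are distinct elements of
$Z_i(1)$, so $|Z_i(1)|\to\infty$. By Theorem \ref{count}, a subsequence of
$Z_i$ converges to an abelian subgroup $H$ of finite index in $G$. Then $H$ is
cocompact. The displacement function of each element of $H$ is $H$-invariant,
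and hence bounded. But an isometry of $\HH^n$ with bounded displacement fixes
the sphere at infinity pointwise, and so is the identity. Thus $H=\{e\}$,
which is not cocompact.

Hence $\ell>0$. Every $g\in G\setminus\{e\}$ is a limit of nontrivial deck
transformations, so it moves every point by at least $\ell$. Thus
$M=\HH^n/G$ is a closed hyperbolic manifold, and $X_i\to M$. The normalized
measures converge too, because the covering maps are measure-preserving
isometries on balls of a fixed radius.
\end{proof}

For the converse statements we use a familiar comparison of covering spaces
(cf.\ \cite{SW}, \cite{Re}, \cite[Theorem 3.1]{CX}).

\begin{Lem}\label{conv}
Let $M=\HH^n/\Lambda$ be a closed hyperbolic manifold with injectivity radius
greater than $2\rho$. Let $X$ be a compact $\RCD$-space or a closed manifold,
with $d_{GH}(X,M)<\epsilon\le\rho/80$. Then $h(X)\ge n-1-C(n,\rho)\epsilon$.
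If $\pi_1(X)\cong\Lambda$, then also $h(X)\le n-1+C(n,\rho)\epsilon$.
\end{Lem}

\begin{proof}
Take a $2\epsilon$-isometry $f_0:X\to M$ and a partition of unity $\psi_j$
subordinate to finitely many balls $B_\epsilon(x_j)$. Let $f(x)$ be the center
of mass of the points $f_0(x_j)$ with weights $\psi_j(x)$. Then $f$ is
continuous and $3\epsilon$-close to $f_0$, so it is an $\eta$-isometry with
$\eta=8\epsilon\le\rho/10$. Pull back the covering $\pi:\HH^n\to M$ to
$$\hat X=\{(x,a)\in X\times\HH^n\,|\,f(x)=\pi(a)\},$$
with the lifted length metric $\hat d$. The map $\hat f(x,a)=a$ is
$\Lambda$-equivariant and has $\eta$-dense image.

A curve of length at most $\rho+\eta$ from $x$ to $x'$ is mapped by $f$ into
$B_{2\rho}(f(x))$. So its lift from $(x,a)$ ends at the unique point $(x',a')$
with $d(a,a')<2\rho$, and $d(a,a')=d(f(x),f(x'))$. Applying this to the
projection of a minimal geodesic of $\hat X$, and to a minimal geodesic of
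$X$, we get
\begin{align*}
\hat d(u,v)\le\rho\ &\Longrightarrow\
d(\hat fu,\hat fv)\le\hat d(u,v)+\eta,\\
d(\hat fu,\hat fv)\le\rho\ &\Longrightarrow\
\hat d(u,v)\le d(\hat fu,\hat fv)+\eta.
\end{align*}
Cut geodesics of $\hat X$ and of $\HH^n$ into pieces of length $\rho/2$ and
one shorter piece, and in $\HH^n$ move the division points into the image of
$\hat f$. It follows that $\hat X$ is connected and that $\hat f$ is a
$(1+6\eta/\rho,3\eta)$-quasi-isometry. So the growth rate $\hat h$ of a
$\Lambda$-orbit in $\hat X$ satisfies $|\hat h-(n-1)|\le C(n,\rho)\epsilon$.

As $\hat X$ is connected, $f_*:\pi_1(X)\to\Lambda$ is onto and
$\hat X=\tilde X/\ker f_*$. Hence $h(X)\ge\hat h$. If $\pi_1(X)\cong\Lambda$,
then $f_*$ is injective, because finitely generated linear groups are Hopfian
by Malcev's theorem. In that case $h(X)=\hat h$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main-rcd} and \ref{main-int}]
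If the first half of either theorem failed, there would be an admissible
sequence with $\liminf h(X_i)\ge n-1$, no member of which satisfies the
conclusion with $\Psi$ replaced by some fixed positive number. This
contradicts Theorems \ref{seq} and \ref{stab}.

We turn to the converses. Let $\mathcal M$ be the family of closed hyperbolic
$n$-manifolds of diameter at most $D+2$. By Theorem \ref{seq}, $\mathcal M$ is
Gromov--Hausdorff compact, and its members have injectivity radius greater
than $2\rho$ for some $\rho=\rho(n,D)\in(0,1)$. By \eqref{upper} we may assume
that $0\le h(X)\le n$, so it suffices to treat $\epsilon\le\rho/80$. Then
$M\in\mathcal M$, and Lemma \ref{conv} gives $h(X)\ge n-1-C(n,D)\epsilon$.
Together with \eqref{upper}, this finishes the proof of Theorem
\ref{main-rcd}.

For Theorem \ref{main-int} we still need the upper bound. By Theorem
\ref{stab}(ii), each $M_0\in\mathcal M$ has a Gromov--Hausdorff neighborhood
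in which all closed $n$-manifolds with $\bar k(-1,p)\le\delta(M_0,p)$,
including the hyperbolic ones, are diffeomorphic to $M_0$. Finitely many of
these neighborhoods cover $\mathcal M$. So there are $\delta_1,\epsilon_1>0$,
depending on $n,D,p$, such that $X$ is diffeomorphic to $M$ whenever
$\delta\le\delta_1$ and $\epsilon\le\epsilon_1$. Choose
$\delta(n,D,p)\le\delta_1$ so small that \eqref{upper} gives
$h(X)\le n-1+\epsilon_1$. This is the required bound when
$\epsilon>\epsilon_1$, and Lemma \ref{conv} provides it when
$\epsilon\le\epsilon_1$.
\end{proof}

\end{document}
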